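# A short proof of the Döbler–Stolz theorem on traces of powers of Haar matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döbler and Stolz bounded the Wasserstein distance between a vector of traces of powers of a Haar matrix in U(n), SO(n) or USp(2n) and its Gaussian limit. We prove their theorem for all three groups at once, under the same hypotheses and with an explicit bound that is of smaller order in part of the range. The only result quoted is Weyl's formula for the eigenvalue density. The proof consists of a row operation on a determinant, an integration by parts, and a rotation.

## 1. Introduction

Let $M$ be Haar distributed on $\mathrm U(n)$, $\mathrm{SO}(n)$ or $\mathrm{USp}(2n)$, and let $\varepsilon=0,1,-1$ respectively. Put
$$
f_j=\operatorname{Tr}(M^j)-\varepsilon\,\mathbf 1_{\{j\text{ even}\}}\quad(j\in\mathbb Z),\qquad N=f_0 .
$$
Thus $N=n,\ n-1,\ 2n+1$ respectively, and $f_{-j}=\overline{f_j}$. Let $\mathbb K=\mathbb C$ for $\mathrm U(n)$. Let $\mathbb K=\mathbb R$ for the other groups, which we call the *real cases*.

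Let $Z_1,Z_2,\dots$ be independent of each other and of $M$, with $Z_j/\sqrt j$ a standard Gaussian in $\mathbb K$, so that $\mathbb E|Z_j|^2=j$. The Wasserstein distance is
$$
d_{\mathcal W}(X,Y)=\sup_h|\mathbb Eh(X)-\mathbb Eh(Y)|,
$$
where $h$ runs over the real functions that are 1-Lipschitz for the Euclidean norm $|\cdot|$.

**Theorem.** *Assume $n\ge 2d$ for $\mathrm U(n)$ and $\mathrm{USp}(2n)$, and $n\ge 4d+1$ for $\mathrm{SO}(n)$. Let $J\subseteq\{1,\dots,d\}$ have $r\ge1$ elements, and put $W=(f_j)_{j\in J}$ and $Z=(Z_j)_{j\in J}$. Then*
$$
d_{\mathcal W}(W,Z)\le \frac{3\sqrt r\,d^{3/2}}{N}.
$$

This contains the main result of Döbler and Stolz [3, Theorems 3.1, 4.1 and 5.1], which is the following statement with an unspecified constant.

**Corollary.** *Under the same hypotheses, if $J=\{d-r+1,\dots,d\}$, then*
$$
d_{\mathcal W}(W,Z)\le\frac{11}{n}\max\left\{\frac{r^{7/2}}{(d-r+1)^{3/2}},\ (d-r)^{3/2}\sqrt r\right\}.
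$$

*Proof.* If $r\le d/2$, then $d\le 2(d-r)$. If $r>d/2$, then $d-r+1\le r$, so $d\le 2r\le 2r^2/(d-r+1)$. In both cases $\sqrt r\,d^{3/2}$ is at most $2^{3/2}$ times the maximum. Finally, $N\ge 4n/5$ and $3\cdot 2^{3/2}\cdot\frac54<11$. ∎

### Previous work

The Gaussian limit is due to Diaconis and Shahshahani [2], who computed the joint moments of the traces. Döbler and Stolz extended Fulman's heat kernel argument [5] from one power to several, and Webb [14] carried their method over to circular β-ensembles.

The simplest earlier argument we know is that of Johansson and Lambert [6, Theorem 1.5]. For $\mathrm U(n)$ and $r=d$, they bound the quadratic Wasserstein distance of the normalized vector $(f_j/\sqrt j)_{j\le d}$ from its limit by $O(d^{3/2}/n)$. This already gives $d_{\mathcal W}(W,Z)=O(d^2/n)$ in that case, and they remark that a similar result holds for the other groups.

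The proofs in [3] and [6] both have three ingredients:

1. an abstract normal approximation theorem, from [11] and [7] respectively;
2. an explicit formula for the Laplacian of a trace, with a remainder that is quadratic in the traces;
3. the Diaconis–Shahshahani formulas for moments of up to four traces, used to estimate the remainders.

When $d$ is at most a suitable fractional power of $n$, far smaller bounds in total variation are known [6, 1]. Their proofs are much longer and do not cover the whole range above. Li's recent proof of the unitary limit theorem by Verblunsky coefficients [9] concerns fixed $d$.

### What is new

The contribution is the proof, which quotes none of these three ingredients. A trace multiplied by Weyl's determinant is a sum of $j$ orthonormal eigenfunctions of the flat Laplacian, and their eigenvalues are nearly equal. Both estimates we need then follow from Pythagoras' theorem. This replaces ingredients 2 and 3: the remainder is never written in terms of traces, and no third or fourth moments occur. Ingredient 1 is replaced by the short computation in Section 5.

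As a by-product, the bound $d^{7/2}/n$ of [3] for $r=d$ becomes $3d^2/N$ for every group, and the powers need not be consecutive.

The individual tools are classical. The Lemma below is the simplest case of the Murnaghan–Nakayama rule [10, §I.3], together with its orthogonal and symplectic analogues. Characters were used in Stein's method by Fulman [4], integration by parts for traces by Pastur and Vasilchuk [12], and the role of approximate eigenfunctions is stressed in [7]. Section 5 uses the Maurey–Pisier rotation [13] with Gaussian integration by parts, as is usual for Stein kernels [8].

## 2. Weyl's formula

We use the following data, with $1\le p\le m$. In each row, $A$ is an arithmetic progression with $m$ terms, step 1 and largest element $(N-1)/2$.

| group | eigenvalues | $\varphi(x)$ | $A$ |
|---|---|---|---|
| $\mathrm U(m)$ | $e^{i\theta_p}$ | $e^{ix}$ | $\{-\frac{m-1}2,\dots,\frac{m-1}2\}$ |
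| $\mathrm{SO}(2m)$ | $e^{\pm i\theta_p}$ | $\cos x$ | $\{0,\dots,m-1\}$ |
| $\mathrm{SO}(2m+1)$ | $e^{\pm i\theta_p}$ and $1$ | $\sin x$ | $\{\frac12,\dots,m-\frac12\}$ |
| $\mathrm{USp}(2m)$ | $e^{\pm i\theta_p}$ | $\sin x$ | $\{1,\dots,m\}$ |

To accommodate half-integers, let $\theta$ range over the torus $(\mathbb R/4\pi\mathbb Z)^m$.

**Weyl's formula** [15, Chapter VII]. *The spectrum of $M$ has the law obtained by giving $\theta$ the density $\Psi^2$, where*
$$
\Psi(\theta)=c\,\det\big(\varphi(a\theta_p)\big)_{a\in A,\ 1\le p\le m}
$$
*and the constant $c$ is chosen so that $\Psi$ is real and $\int\Psi^2=1$.*

Vandermonde's identity turns this into the usual product form. For $\mathrm U(m)$, $\Psi$ is a multiple of $\prod_{p<q}\sin\frac{\theta_p-\theta_q}2$. In the real cases, with $a_0=\min A$, the function $\varphi((a_0+k)x)$ is $\varphi(a_0x)$ times a polynomial of degree $k$ in $\cos x$. So $\Psi$ is a multiple of $\prod_p\varphi(a_0\theta_p)\prod_{p<q}(\cos\theta_p-\cos\theta_q)$.

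From now on we regard $f_j$ as a function of $\theta$. The hypothesis of the Theorem says that $2d\le N$ for $\mathrm U(n)$, and $2d\le N/2$ in the real cases.

## 3. A row operation

Write $\Psi_{a\to b}$ for $\Psi$ with the row $(\varphi(a\theta_p))_p$ replaced by $(\varphi(b\theta_p))_p$. For $1\le j\le 2d$, let
$$
A_j=\left\{\tfrac{N+1}2-j,\ \dots,\ \tfrac{N-1}2\right\}.
$$
By the hypothesis, these are the $j$ largest elements of $A$, and in the real cases they are positive.

**Lemma.** *For $1\le j\le 2d$,*
$$
f_j\Psi=\sum_{a\in A_j}\Psi_{a\to a+j},
$$
*and the $j$ terms on the right are orthonormal in $L^2(d\theta)$.*

*Proof.* For any function $u$, the Leibniz expansion shows that $\big(\sum_p u(\theta_p)\big)\Psi$ is the sum over $a\in A$ of $\Psi$ with row $a$ replaced by $(u(\theta_p)\varphi(a\theta_p))_p$.

For $\mathrm U(n)$, take $u(x)=e^{ijx}$. This gives $f_j\Psi=\sum_{a\in A}\Psi_{a\to a+j}$. A term with $a\notin A_j$ has two equal rows and vanishes.

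In the real cases, take $u(x)=2\cos jx$, for which
$$
u(x)\varphi(ax)=\varphi((a+j)x)+\varphi((a-j)x).
$$
The terms $\Psi_{a\to a+j}$ behave as before. For the others, $j\le N/2$ implies that either $|a-j|\in A$, or $a=j$ and $\varphi=\sin$. So $\Psi_{a\to a-j}$ has two proportional rows or a zero row, unless $a=j/2$. In that case it equals $\Psi$ if $\varphi=\cos$, and $-\Psi$ if $\varphi=\sin$. These terms therefore contribute:

- $\mathbf 1_{\{j\text{ even}\}}\Psi$ for $\mathrm{SO}(2m)$;
- $-\mathbf 1_{\{j\text{ even}\}}\Psi$ for $\mathrm{USp}(2m)$;
- $-\mathbf 1_{\{j\text{ odd}\}}\Psi$ for $\mathrm{SO}(2m+1)$, where the eigenvalue 1 contributes a further $\Psi$.

In each case the total is $\varepsilon\mathbf 1_{\{j\text{ even}\}}\Psi$, which is removed in the definition of $f_j$.

Finally, the functions $\varphi(bx)$ with $b\in\frac12\mathbb Z$ (and $b\ge0$ in the real cases) are orthogonal on $\mathbb R/4\pi\mathbb Z$. For $a\in A_j$, the functions $\varphi(ax)$ and $\varphi((a+j)x)$ have the same norm. By the Leibniz expansion again, determinants with different sets of frequencies are orthogonal, and $\|\Psi_{a\to a+j}\|=\|\Psi\|=1$. ∎

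Off the null set $\{\Psi=0\}$, define the $\mathbb K$-valued function $R_j$ by
$$
R_j\Psi=\sum_{a\in A_j}(2a+j-N)\,\Psi_{a\to a+j}.
$$
We have $|2a+j-N|<j$ for $a\in A_j$, and $\mathbb E|F|^2=\|F\Psi\|^2$ for any function $F$ of $\theta$. So Pythagoras' theorem gives
$$
\mathbb E|f_j|^2=j,\qquad \mathbb E|R_j|^2\le j^3\qquad(1\le j\le 2d).\tag{1}
$$

## 4. An integration by parts

Let $\nabla$ and $\Delta$ be the ordinary gradient and Laplacian in $\theta$, and put $H=-\Delta-\sum_{a\in A}a^2$. Since $\varphi''=-\varphi$,
$$
H\Psi=0,\qquad H\Psi_{a\to a+j}=\big((a+j)^2-a^2\big)\Psi_{a\to a+j}=j(2a+j)\Psi_{a\to a+j}.
$$
The Lemma and the product rule now give
$$
j\,(Nf_j+R_j)\,\Psi^2=\Psi\,H(f_j\Psi)=-\operatorname{div}(\Psi^2\nabla f_j).
$$
Multiply by a smooth function $F$ and integrate by parts on the torus:
$$
\mathbb E\big[(Nf_j+R_j)F\big]=\tfrac1j\,\mathbb E\big[\nabla f_j\cdot\nabla F\big].\tag{2}
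$$
The dot product here is bilinear, without conjugation.

For $\mathrm U(n)$, differentiating $f_j=\sum_pe^{ij\theta_p}$ gives $\nabla f_j\cdot\nabla f_{\pm k}=\mp jk\,f_{j\pm k}$. In the real cases,
$$
\nabla f_j\cdot\nabla f_k=4jk\sum_p\sin j\theta_p\,\sin k\theta_p=jk\,(f_{j-k}-f_{j+k}),
$$
where the additive constants cancel because $j-k$ and $j+k$ have the same parity. With $\beta=\dim_{\mathbb R}\mathbb K$, both cases give
$$
\tfrac1j\,\nabla f_j\cdot\operatorname{Re}(\bar z\,\nabla f_k)=\tfrac k\beta\,(f_{j-k}\,z-f_{j+k}\,\bar z)\qquad(z\in\mathbb K).\tag{3}
$$

Regard $\mathbb K^J$ as a real Euclidean space, with $\langle x,y\rangle=\operatorname{Re}\sum_j x_j\bar y_j$. The covariance of $Z$ is then $C=\operatorname{diag}(k/\beta)_{k\in J}$. Put $R=(R_j)_{j\in J}$, and define a real-linear map $T$ of $\mathbb K^J$, depending on $\theta$, by
$$
(Tz)_j=\sum_{k\in J}\big(\mathbf 1_{\{k\ne j\}}f_{j-k}\,z_k-f_{j+k}\,\bar z_k\big).
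$$

Let $g:\mathbb K^J\to\mathbb R$ be smooth and bounded, with bounded gradient $Dg$. For $F=g(W)$, the chain rule gives $\nabla F=\sum_k\operatorname{Re}(\bar z_k\nabla f_k)$ with $z=Dg(W)$. Since $f_0=N$, equations (2) and (3) become
$$
\mathbb E\big[(NW+R)\,g(W)\big]=\mathbb E\big[(N+T)\,C\,Dg(W)\big].\tag{4}
$$
Integration by parts against the Gaussian density gives the matching identity
$$
\mathbb E\big[Z\,g(Z)\big]=\mathbb E\big[C\,Dg(Z)\big].\tag{5}
$$

## 5. A rotation: proof of the Theorem

Let $Y_t=W\cos t+Z\sin t$ for $0\le t\le\pi/2$. Apply (4) with $Z$ held fixed, and (5) with $\theta$ held fixed:
$$
\begin{aligned}
\mathbb E\big[(NW+R)\,g(Y_t)\big]&=\cos t\ \mathbb E\big[(N+T)\,C\,Dg(Y_t)\big],\\
\mathbb E\big[(NZ+TZ)\,g(Y_t)\big]&=\sin t\ \mathbb E\big[(N+T)\,C\,Dg(Y_t)\big].
\end{aligned}
$$
Multiply the first line by $\sin t$ and the second by $\cos t$, and subtract. Since $\dot Y_t=Z\cos t-W\sin t$, we obtain
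$$
N\,\mathbb E\big[\dot Y_t\,g(Y_t)\big]=\mathbb E\big[(R\sin t-TZ\cos t)\,g(Y_t)\big].\tag{6}
$$

Let $h$ be 1-Lipschitz. Its mollifications converge to it uniformly, so we may assume that $h$ is smooth, with $|Dh|\le1$ and bounded second derivatives. In each real coordinate of (6), take $g$ to be the corresponding partial derivative of $h$, and sum over the coordinates:
$$
N\,\frac{d}{dt}\,\mathbb Eh(Y_t)=\mathbb E\big\langle R\sin t-TZ\cos t,\ Dh(Y_t)\big\rangle .
$$
As $Y_0=W$ and $Y_{\pi/2}=Z$, integrating over $t$ gives
$$
N\,d_{\mathcal W}(W,Z)\le \mathbb E|R|+\mathbb E|TZ|.
$$

By (1), $\mathbb E|R|^2\le rd^3$. Given $\theta$, the $r$ summands of $(TZ)_j$ are independent and centred, so they are orthogonal. By (1) again, the $k$-th summand has second moment at most
$$
2k|j-k|+2k(j+k)=4k\max(j,k)\le4d^2 .
$$
Hence $\mathbb E|TZ|^2\le4r^2d^2$. The Cauchy–Schwarz inequality and $r\le d$ now give
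$$
N\,d_{\mathcal W}(W,Z)\le\sqrt r\,d^{3/2}+2rd\le3\sqrt r\,d^{3/2}.\qquad∎
$$
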